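# The 2D Euler equation with transport noise: a direct Galerkin proof of global well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lang and Crisan proved that the two-dimensional Euler vorticity equation with transport noise is globally well posed in $W^{k,2}(\mathbb T^2)$, $k\ge2$. We give a short, self-contained proof under the same hypotheses. We show that the plain Fourier–Galerkin approximations, without viscosity or cut-off, are Cauchy in probability in $C([0,T];W^{k,2})$ for every $T$. One inequality yields global existence, continuity in time, and continuous dependence on the data. It follows from three applications of the maximal inequality for supermartingales.

## 1. Introduction

### The theorem

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Vorticities have mean zero, so we write $H^m$ for the real mean-zero functions in $W^{m,2}(\mathbb T^2)$, with
$$\langle f,g\rangle_m=\int_{\mathbb T^2}\nabla^mf\cdot\nabla^mg\,dx=\sum_{n\in\mathbb Z^2\setminus\{0\}}\lambda_n^m\hat f(n)\overline{\hat g(n)},\qquad\lambda_n=4\pi^2|n|^2.$$
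The corresponding norm is $\|\cdot\|_m$; in particular, $\|\cdot\|_2$ is the $H^2$ norm. Without a subscript, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$. The Biot–Savart operator is $K=\nabla^\perp\Delta^{-1}$, where $\nabla^\perp=(\partial_2,-\partial_1)$. It satisfies $\|Kf\|_{m+1}=\|f\|_m$.

Fix an integer $k\ge2$ and divergence-free vector fields $\xi_i$ with
$$\sum_{i\ge1}\|\xi_i\|_{W^{k+1,\infty}}^2<\infty.\tag{1}$$
Let $W^i$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. Put
$$L_if=\xi_i\cdot\nabla f,\qquad A_uf=-u\cdot\nabla f+\tfrac12\sum_iL_i^2f.$$
The equation $d\omega+u\cdot\nabla\omega\,dt+\sum_iL_i\omega\circ dW^i=0$, $u=K\omega$, is understood in its Itô form
$$\omega_t=\omega_0+\int_0^tA_{K\omega_s}\omega_s\,ds-\sum_i\int_0^tL_i\omega_s\,dW^i_s.\tag{2}$$
As in [LC], a *strong solution* is an adapted process with paths in $C([0,\infty);H^k)$ that satisfies (2) in $L^2$, almost surely.

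Let $\Pi_N$ be the projection onto the Fourier modes $|n|\le N$. The Galerkin approximation is the finite-dimensional equation
$$d\omega^N=\Pi_NA_{K\omega^N}\omega^N\,dt-\sum_i\Pi_NL_i\omega^N\,dW^i,\qquad\omega_0^N=\Pi_N\omega_0.\tag{3}$$

**Theorem 1.** *Assume (1).*

*(a) For every $\omega_0\in H^k$ there is a unique global strong solution $\omega$. If $k\ge4$, it is classical: its paths lie in $C([0,\infty);C^2(\mathbb T^2))$.*

*(b) Let $\tilde\omega$ be the solution with datum $\tilde\omega_0$. For every $T$, $\sup_{t\le T}\|\omega_t-\tilde\omega_t\|_k\to0$ in probability as $\tilde\omega_0\to\omega_0$ in $H^k$.*

*(c) There is a constant $C$, depending only on $k$ and the sum in (1), such that any two solutions satisfy*
$$e^{-C\int_0^t\|\omega_s\|_2\,ds}\,\|\omega_t-\tilde\omega_t\|^2\le\|\omega_0-\tilde\omega_0\|^2\quad\text{a.s.},\tag{4}$$
$$\mathbb E\Big[e^{-C\int_0^t(1+\|\omega_s\|_k+\|\tilde\omega_s\|_k)\,ds}\,\|\omega_t-\tilde\omega_t\|_{k-1}^2\Big]\le\|\omega_0-\tilde\omega_0\|_{k-1}^2.\tag{5}$$

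*(d) For every $T$, $\sup_{t\le T}\|\omega_t^N-\omega_t\|_k\to0$ in probability as $N\to\infty$.*

Parts (a) and (b) are the main theorem of [LC]: existence, uniqueness, and continuity in the initial condition. The arXiv text of [LC], in its Theorem 8, expresses this continuity by an inequality like (5) with $H^k$ in place of $H^{k-1}$. That inequality is false, already without noise, as we show in Section 5. Parts (b) and (c) replace it.

### Earlier work

Brzeźniak, Flandoli and Maurelli [BFM] proved well-posedness for bounded vorticity by a Lagrangian method, assuming $\sum_i\xi_i\otimes\xi_i=cI$. Crisan, Flandoli and Holm [CFH] obtained local Sobolev solutions and a blow-up criterion in three dimensions.

The proof of Lang and Crisan [LC] truncates the nonlinearity and solves a sequence of linear parabolic SPDEs. It then uses Kurtz's tightness criterion, the Skorokhod representation, the Kurtz–Protter theorem and the Yamada–Watanabe theorem. The truncation is removed with an $L^\infty$ bound, which comes from stochastic flows of diffeomorphisms and the Itô–Wentzell formula.

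Two other approaches are now available.

* **Rough paths.** Crisan, Holm, Leahy and Nilssen [CHLN] prove global Sobolev well-posedness in 2D for finitely many vector fields. They use unbounded rough drivers, compactness, maximal solutions and a blow-up criterion. For time continuity in the top norm they assume extra regularity of the fields. See [GLN, RT] for bounded vorticity.
* **Local theories.** General frameworks are developed in [ART, TW, KTW], and Goodair [G] constructs local solutions by a Cauchy argument in the inviscid limit. The closest to our method is that of Tang and Wang [TW], which also avoids tightness. They cut off and regularise the equation, pass to the limit in a weaker norm, and construct a maximal solution. Time continuity requires a further cancellation estimate for a second regularisation. To reach Theorem 1 by this route one must verify those hypotheses under (1), exclude blow-up, and prove (b).

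### What is new

The contribution is the proof, which also gives (d). It has no local existence theory, no continuation argument, no compactness of laws, no flows, and no appeal to SPDE solvability theorems. Apart from the $L^2$ computation for uniqueness, every estimate is made on trigonometric polynomials. Two observations make this possible.

1. **The Galerkin scheme has an approximate maximum principle.** While its $H^k$ norm is at most $R$, its supremum norm stays below a level independent of $R$, except with probability $C_R/N$. The logarithmic Gronwall argument can therefore be applied to the scheme itself (Proposition 6).
2. **The energy inequality interpolates.** It passes from $H^k$ and $H^{k+1}$ to a quadratic form measuring the high-frequency part of the $H^k$ norm. The one term of the $H^{k+1}$ inequality that (1) does not control becomes a vanishing error (Lemma 4). This gives convergence in $H^k$ itself, so time continuity needs no separate proof.

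The other ingredients are known. The scheme (3) is used with a compactness argument in [FGL]. The commutator cancellation in Lemma 2 goes back to Krylov and Rozovskii; see [GGK, CFH]. The logarithmic inequality is of Beale–Kato–Majda type [BKM]. Comparing Galerkin approximations up to stopping times is an idea of Glatt-Holtz and Ziane [GZ]. Our quadratic form is a version of Peetre's $K$-functional, and obtaining top-norm continuity by interpolation is in the spirit of [BS, ABITZ].

### Facts used without proof

From analysis we use Rellich's theorem, the embeddings $H^1\subset L^4$ and $H^2\subset C^{1/2}$, the fact that $W^{k,2}$ is an algebra, and the Gagliardo–Nirenberg inequality
$$\|\nabla^lG\|_{L^{2k/l}}\le C\|G\|_{L^\infty}^{1-l/k}\|G\|_k^{l/k},\qquad G\in H^k,\quad0\le l\le k.\tag{6}$$
From probability we use the basic properties of the Itô integral and Itô's formula in a Hilbert space, solvability up to explosion of finite-dimensional SDEs with locally Lipschitz coefficients, and the maximal inequality for nonnegative supermartingales.

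## 2. Deterministic estimates

In this section $C$ depends only on $k$ and the sum in (1), and $C_R$ may also depend on $R$. A *polynomial* is a real trigonometric polynomial of mean zero.

A *diagonal form* is $q(f,g)=\sum_{n\ne0}w_n\hat f(n)\overline{\hat g(n)}$ with $0\le w_n\le\lambda_n^{k+1}$. We write $q(f)=q(f,f)$. For a polynomial $f$, set
$$\Gamma_q^u(f)=2q(f,A_uf)+\sum_iq(L_if).$$
The first term is a finite Fourier sum, and the second is finite by (1). We write $\Gamma_m^u$ when $q=\langle\cdot,\cdot\rangle_m$.

Let $\omega,\tilde\omega,f\in H^2$, and put $u=K\omega$, $\tilde u=K\tilde\omega$, $\delta=\omega-\tilde\omega$. By (1), and because $L_i$ and $u\cdot\nabla$ are skew-symmetric in $L^2$,
$$\|A_uf\|\le C(1+\|\omega\|_2)\|f\|_2,\qquad\sum_i\|L_if\|_1^2\le C\|f\|_2^2,\qquad\Gamma_0^u(f)=0.\tag{7}$$
Moreover, using $H^1\subset L^4$,
$$A_u\omega-A_{\tilde u}\tilde\omega=A_{\tilde u}\delta-K\delta\cdot\nabla\omega,\qquad\|K\delta\cdot\nabla\omega\|\le C\|\omega\|_2\|\delta\|.\tag{8}$$
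Together these give
$$2\langle\delta,A_u\omega-A_{\tilde u}\tilde\omega\rangle+\sum_i\|L_i\delta\|^2\le C\|\omega\|_2\|\delta\|^2.\tag{9}$$

**Lemma 2 (energy inequalities).** *There is a bounded tensor field $h$, depending only on $k$ and the $\xi_i$, such that for all polynomials $\omega,f$, with $u=K\omega$,*
$$\begin{aligned}
\Gamma_m^u(f)&\le C(1+\|\omega\|_k)\|f\|_m^2\qquad(1\le m\le k),\\
\Gamma_{k+1}^u(f)&\le C(1+\|\omega\|_k)\|f\|_{k+1}^2+\langle\nabla^{k+2}f,h\nabla f\rangle,\\
\Gamma_k^u(\omega)&\le C(1+\|\nabla u\|_{L^\infty})\|\omega\|_k^2.
\end{aligned}$$

*Proof.* Let $1\le m\le k+1$, and let $D$ range over the derivatives $\partial_{j_1}\cdots\partial_{j_m}$. We have
$$\Gamma_m^u(f)=\sum_i\big(\langle f,L_i^2f\rangle_m+\|L_if\|_m^2\big)-2\langle f,u\cdot\nabla f\rangle_m.$$

*Noise terms.* Let $L=\xi\cdot\nabla$ with $\xi$ divergence-free and, for now, smooth. Put $\kappa=\|\xi\|_{W^{k+1,\infty}}$, $D'=[D,L]$ and $D''=[D',L]$. Then
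$$DL=LD+D',\qquad DL^2=L^2D+2LD'+D''.$$
Since $L$ is skew-symmetric, the terms containing $LDf$ cancel in the following sum:
$$\langle Df,DL^2f\rangle+\|DLf\|^2=\|D'f\|^2+\langle Df,D''f\rangle.\tag{10}$$
By Leibniz's rule,
$$D'=(D\xi)\cdot\nabla+\sum_{2\le|\gamma|\le m}a_\gamma\partial^\gamma,$$
where each $a_\gamma$ is a linear combination of derivatives of $\xi$ of order at most $m-1$. The identity $[a\partial^\gamma,L]=a[\partial^\gamma,L]-(La)\partial^\gamma$ now shows that $D''+(LD\xi)\cdot\nabla$ has order at most $m$, with coefficients bounded by $C\kappa^2$. Hence (10) is at most
$$C\kappa^2\|f\|_m^2-\langle Df,(LD\xi)\cdot\nabla f\rangle.$$
If $m\le k$, then $|LD\xi|\le C\kappa^2$, and the second term is absorbed in the first. If $m=k+1$, integrate by parts:
$$-\langle Df,(LD\xi)\cdot\nabla f\rangle=\langle LDf,D\xi\cdot\nabla f\rangle+\langle Df,D\xi\cdot L\nabla f\rangle.$$
The last term is at most $C\kappa^2\|f\|_m^2$. Summing over $D$, we obtain
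$$\langle f,L^2f\rangle_m+\|Lf\|_m^2\le C\kappa^2\|f\|_m^2+\mathbf 1_{\{m=k+1\}}\sum_D\langle\xi\cdot\nabla Df,\,D\xi\cdot\nabla f\rangle.$$
For a fixed polynomial $f$, the left side and the last sum are continuous in $\xi\in W^{k+1,2}$. Mollification does not increase $\kappa$. So the inequality holds for each $\xi_i$. After summation over $i$, the last term becomes $\langle\nabla^{k+2}f,h\nabla f\rangle$ with $h=\sum_i\xi_i\otimes\nabla^{k+1}\xi_i$, which is bounded by (1).

*Transport term.* Since $\langle Df,u\cdot\nabla Df\rangle=0$, Leibniz's rule gives
$$|\langle f,u\cdot\nabla f\rangle_m|\le C\|f\|_m\sum_{j=1}^m\big\|\,|\nabla^ju|\,|\nabla^{m+1-j}f|\,\big\|.$$
Apply Hölder's inequality with exponents $(\infty,2)$ for $j=1$, $(4,4)$ for $2\le j\le k$, and $(2,\infty)$ for $j=m=k+1$. By the Sobolev embeddings, each summand is at most $C\|\omega\|_k\|f\|_m$. This proves the first two inequalities.

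For the third, take $f=\omega$, $m=k$ and $G=\nabla u$. Since $\omega=\operatorname{curl}u$, the summand with $l=j-1$ is at most $C\big\||\nabla^lG|\,|\nabla^{k-l}G|\big\|$. By Hölder's inequality and (6), this is at most $C\|G\|_{L^\infty}\|G\|_k=C\|\nabla u\|_{L^\infty}\|\omega\|_k$. ∎

**Lemma 3 (logarithmic inequality).** *For every polynomial $\omega$,*
$$\|\nabla K\omega\|_{L^\infty}\le C(1+\|\omega\|_{L^\infty})\log(e+\|\omega\|_k^2).$$

*Proof.* Since $\Delta^{-1}\omega=-\int_0^\infty e^{s\Delta}\omega\,ds$, the left side is at most $\int_0^\infty\phi(s)\,ds$, where $\phi(s)=\|\nabla^2e^{s\Delta}\omega\|_{L^\infty}$. Differentiating the Gaussian kernel gives $\phi(s)\le Cs^{-1}\|\omega\|_{L^\infty}$.

Also $\phi(s)\le\sum_n\lambda_ne^{-s\lambda_n}|\hat\omega(n)|$. For $s\le1$ this is at most $Cs^{-1/2}\|\omega\|_2$, by Cauchy–Schwarz. For $s\ge1$ it is at most $Ce^{-s}\|\omega\|_{L^\infty}$. Splitting the integral at $s_0=(e+\|\omega\|_k^2)^{-1}$ and at $1$ gives the bound $C\sqrt{s_0}\,\|\omega\|_2+C\|\omega\|_{L^\infty}(\log(1/s_0)+1)$. ∎

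To measure high frequencies, define for $\varepsilon>0$ the diagonal form
$$q_\varepsilon(f)=\sum_{n\ne0}\frac{\varepsilon\lambda_n}{1+\varepsilon\lambda_n}\,\lambda_n^k|\hat f(n)|^2.$$
It is continuous on $H^k$. By dominated convergence, $q_\varepsilon(f)\to0$ as $\varepsilon\to0$ for each $f\in H^k$. Separating the modes with $\varepsilon\lambda_n\ge1$ from the others gives
$$\|f\|_k^2\le2q_\varepsilon(f)+\varepsilon^{-k}\|f\|^2.\tag{11}$$

**Lemma 4 (high frequencies).** *For each $R$ there are numbers $\eta_R(\varepsilon)\ge0$, tending to $0$ as $\varepsilon\to0$, such that every polynomial $\omega$ with $\|\omega\|_k\le R$ satisfies*
$$\Gamma_{q_\varepsilon}^{K\omega}(\omega)\le C_R\,q_\varepsilon(\omega)+\eta_R(\varepsilon).$$

*Proof.* Let $u=K\omega$. Split $\omega=\zeta+\theta$, where $\theta=(1-\varepsilon\Delta)^{-1}\omega$ and $\zeta=-\varepsilon\Delta\theta$. Mode by mode, one checks that
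$$q_\varepsilon(\omega,g)=\langle\zeta,g\rangle_k=\varepsilon\langle\theta,g\rangle_{k+1},\qquad q_\varepsilon(g_1+g_2)\le\|g_1\|_k^2+\varepsilon\|g_2\|_{k+1}^2.$$
The inequality is $\frac{s}{1+s}|a+b|^2\le|a|^2+s|b|^2$ with $s=\varepsilon\lambda_n$. As $A_u$ and $L_i$ are linear, it follows that
$$\begin{aligned}
q_\varepsilon(\omega)&=\|\zeta\|_k^2+\varepsilon\|\theta\|_{k+1}^2,\\
q_\varepsilon(\omega,A_u\omega)&=\langle\zeta,A_u\zeta\rangle_k+\varepsilon\langle\theta,A_u\theta\rangle_{k+1},\\
q_\varepsilon(L_i\omega)&\le\|L_i\zeta\|_k^2+\varepsilon\|L_i\theta\|_{k+1}^2.
\end{aligned}$$
Therefore, by Lemma 2,
$$\Gamma_{q_\varepsilon}^u(\omega)\le\Gamma_k^u(\zeta)+\varepsilon\Gamma_{k+1}^u(\theta)\le C_R\,q_\varepsilon(\omega)+\langle\varepsilon\nabla^{k+2}\theta,h\nabla\theta\rangle.$$

Let $\eta_R(\varepsilon)$ be the supremum of the absolute value of the last term over polynomials with $\|\omega\|_k\le R$. It is finite, since $\|\varepsilon\nabla^{k+2}\theta\|=\|\zeta\|_k\le R$ and $\|\theta\|_k\le R$.

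Take any sequences $\varepsilon_j\to0$ and $\omega_j$ with $\|\omega_j\|_k\le R$. The sequence $\varepsilon_j\nabla^{k+2}\theta_j$ is bounded in $L^2$ and tends to $0$ in distributions, so it tends to $0$ weakly in $L^2$. The sequence $h\nabla\theta_j$ is relatively compact in $L^2$ by Rellich's theorem, because $k\ge2$ and $h$ is bounded. Their inner product thus tends to $0$. Hence $\eta_R(\varepsilon)\to0$. ∎

## 3. The Galerkin approximations

If $dY=b\,dt+d(\text{continuous local martingale})$, we call $b$ the *drift* of $Y$.

**Lemma 5.** *Let $Y\ge0$ be such a process, with $Y_0$ deterministic. Suppose its drift is at most $cY+\eta$ up to a stopping time $\tau\le T$, where $c,\eta\ge0$ are constants. Then, for $a>0$,*
$$\mathbb P\Big(\sup_{t\le\tau}Y_t\ge a\Big)\le\frac{e^{cT}(Y_0+\eta T)}a.$$

*Proof.* The process $e^{-ct}Y_t+\eta(T-t)$, stopped at $\tau$, is a nonnegative local supermartingale, hence a supermartingale. Apply the maximal inequality at the level $e^{-cT}a$. ∎

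Equation (3) is an SDE with locally Lipschitz coefficients on the space of polynomials with frequencies $|n|\le N$. A diagonal form satisfies $q(\omega^N,\Pi_Ng)=q(\omega^N,g)$ and $q(\Pi_Ng)\le q(g)$. So, by Itô's formula,
$$\text{the drift of }q(\omega^N)\text{ is at most }\Gamma_q^{K\omega^N}(\omega^N).\tag{12}$$
For $q=\|\cdot\|^2$, this bound vanishes by (7), and the martingale part vanishes by skew-symmetry. Thus $\|\omega_t^N\|$ is nonincreasing, and $\omega^N$ exists for all time.

For the rest of this section fix $T,r>0$, and consider initial data of $H^k$ norm at most $r$. Let $R>\max(r,2)$. Constants may now also depend on $T$ and $r$. They never depend on $N$, $\varepsilon$ or the particular data, and only those written $C_R$ depend on $R$. We will use the elementary bound
$$\|g-\Pi_Ng\|\le N^{-1}\|\nabla g\|,\qquad g\in W^{1,2}.\tag{13}$$

**Proposition 6 (global bound).**
$$\mathbb P\Big(\sup_{t\le T}\|\omega_t^N\|_k\ge R\Big)\le\frac C{\log R}+\frac{C_R}N.$$

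*Proof.* Write $\omega=\omega^N$, $u=K\omega$ and $\Pi=\Pi_N$. Choose $M=M(r)$ so that $\|f\|_k\le r$ implies $\|f\|_{L^\infty}\le M$. Define
$$\tau=T\wedge\inf\{t:\|\omega_t\|_k\ge R\},\qquad\sigma=\tau\wedge\inf\{t:\|\omega_t\|_{L^\infty}\ge M+1\}.$$

*Step 1: approximate maximum principle.* Let $F(s)=(|s|-M)_+^3$, a $C^2$ function, and put $Y=\int F(\omega)\,dx$. Then $Y_0=0$. By the finite-dimensional Itô formula, the drift of $Y$ is
$$\langle F'(\omega),\Pi A_u\omega\rangle+\tfrac12\sum_i\langle F''(\omega),(\Pi L_i\omega)^2\rangle.$$
Without the projections this expression would vanish, because
$$\langle F'(\omega),u\cdot\nabla\omega\rangle=0,\qquad\langle F'(\omega),L_i^2\omega\rangle=-\langle F''(\omega),(L_i\omega)^2\rangle.$$
The drift is therefore at most
$$\|(1-\Pi)F'(\omega)\|\,\|A_u\omega\|+\|F''(\omega)\|_{L^\infty}\sum_i\|(1-\Pi)L_i\omega\|\,\|L_i\omega\|.$$
Up to time $\tau$ we have $\|F''(\omega)\|_{L^\infty}+\|\nabla F'(\omega)\|\le C_R$. By (7) and (13), the drift is then at most $C_R/N$.

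Suppose $t\le\tau$ and $\|\omega_t\|_{L^\infty}\ge M+1$. Since $\|\omega_t\|_{C^{1/2}}\le CR$, we have $|\omega_t|\ge M+\frac12$ on a disc whose radius depends only on $R$. Hence $Y_t\ge1/C_R$. Lemma 5 gives
$$\mathbb P\Big(\sup_{t\le\tau}\|\omega_t\|_{L^\infty}\ge M+1\Big)\le\frac{C_R}N.\tag{14}$$

*Step 2: logarithmic bound.* Now let $Y=\log(e+\|\omega\|_k^2)$. By (12) and the concavity of the logarithm, its drift is at most $\Gamma_k^u(\omega)/(e+\|\omega\|_k^2)$. Up to time $\sigma$, the third inequality of Lemma 2 and Lemma 3 bound this by $CY$, with $C$ independent of $R$. Since $Y_0\le\log(e+r^2)$, Lemma 5 gives
$$\mathbb P\Big(\sup_{t\le\sigma}\|\omega_t\|_k\ge R\Big)\le\frac C{\log R}.\tag{15}$$

Finally, suppose $\sup_{t\le T}\|\omega_t\|_k\ge R$, so that $\|\omega_\tau\|_k=R$. Either the event in (14) occurs, or $\sigma=\tau$ and the event in (15) occurs. ∎

**Proposition 7 (main inequality).** *Let $N\le N'$, and let $\omega^N$ and $\tilde\omega^{N'}$ be the Galerkin approximations with data $\omega_0$ and $\tilde\omega_0$. For all $a,\varepsilon>0$,*
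$$\begin{aligned}
\mathbb P\Big(\sup_{t\le T}\|\omega_t^N-\tilde\omega_t^{N'}\|_k^2>a\Big)\le{}&\frac C{\log R}+\frac{C_R}N+\frac{C_R}a\Big(q_\varepsilon(\omega_0)+q_\varepsilon(\tilde\omega_0)+\eta_R(\varepsilon)\Big)\\
&+\frac{C_R}{a\,\varepsilon^k}\Big(\|\omega_0-\tilde\omega_0\|^2+\frac1N\Big).
\end{aligned}\tag{16}$$

*Proof.* Put $\delta=\omega^N-\tilde\omega^{N'}$, $u=K\omega^N$ and $\tilde u=K\tilde\omega^{N'}$. Let $\tau$ be the minimum of $T$ and the first time at which $\|\omega^N\|_k$ or $\|\tilde\omega^{N'}\|_k$ reaches $R$. The drift of $\|\delta\|^2$ is
$$2\langle\Pi_N\delta,A_u\omega^N\rangle-2\langle\Pi_{N'}\delta,A_{\tilde u}\tilde\omega^{N'}\rangle+\sum_i\|\Pi_NL_i\omega^N-\Pi_{N'}L_i\tilde\omega^{N'}\|^2.$$
Up to time $\tau$, deleting the projections changes this by at most $C_R/N$, by (7), (13) and Cauchy–Schwarz. By (9), the drift is thus at most $C_R\|\delta\|^2+C_R/N$. Also $\|\delta_0\|^2\le2\|\omega_0-\tilde\omega_0\|^2+C/N$, by (13).

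Now consider
$$Y=4q_\varepsilon(\omega^N)+4q_\varepsilon(\tilde\omega^{N'})+\varepsilon^{-k}\|\delta\|^2.$$
By (11), $\|\delta\|_k^2\le Y$. By (12), Lemma 4 and the bound just proved, the drift of $Y$ up to time $\tau$ is at most
$$C_R\big(Y+\eta_R(\varepsilon)+\varepsilon^{-k}N^{-1}\big).$$
Apply Lemma 5 to $Y$, and bound $\mathbb P(\tau<T)$ by Proposition 6. ∎

## 4. Proof of Theorem 1

**Existence and (d).** Take $\tilde\omega_0=\omega_0$ in (16). Let $N\to\infty$, then $\varepsilon\to0$, then $R\to\infty$. The right side tends to $0$, so $(\omega^N)$ is Cauchy in probability in $C([0,T];H^k)$ for every $T$. Its limit $\omega$ is adapted and has paths in $C([0,\infty);H^k)$. Along a subsequence, the convergence is almost sure and locally uniform in time.

By (7) and (8), the maps $f\mapsto A_{Kf}f$ and $f\mapsto(L_if)_i$ are Lipschitz on bounded subsets of $H^2$, with values in $L^2$ and $\ell^2(L^2)$ respectively. The projections $\Pi_N$ are contractions converging strongly to the identity. Along the subsequence, the integrands in (3) therefore converge to those in (2), almost surely, in $L^2(0,T;L^2)$ and $L^2(0,T;\ell^2(L^2))$. The integrals converge in probability, and $\omega$ satisfies (2). For $k\ge4$ the solution is classical, since $H^4\subset C^2$.

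**Uniqueness and (4).** Let $\delta=\omega-\tilde\omega$ be the difference of any two strong solutions. All terms of (2) lie in $L^2$, so Itô's formula applies to $\|\delta\|^2$. The martingale part vanishes because $\langle\delta,L_i\delta\rangle=0$. By (9), almost surely,
$$\frac d{dt}\|\delta_t\|^2\le C\|\omega_t\|_2\|\delta_t\|^2.$$
Gronwall's lemma gives (4), and hence uniqueness. This completes (a).

**Part (b).** Take $r=\|\omega_0\|_k+1$, and let $N=N'\to\infty$ in (16). By (d) and the continuity of $q_\varepsilon$ on $H^k$,
$$\limsup_{\tilde\omega_0\to\omega_0}\mathbb P\Big(\sup_{t\le T}\|\omega_t-\tilde\omega_t\|_k^2>a\Big)\le\frac C{\log R}+\frac{C_R}a\big(2q_\varepsilon(\omega_0)+\eta_R(\varepsilon)\big).$$
Let $\varepsilon\to0$ and then $R\to\infty$.

**Inequality (5).** Let $\delta=\omega^N-\tilde\omega^N$. By (8),
$$d\delta=\Pi_N\big(A_{K\tilde\omega^N}\delta-K\delta\cdot\nabla\omega^N\big)\,dt-\sum_i\Pi_NL_i\delta\,dW^i.$$
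Since $K\delta\cdot\nabla\omega^N=\operatorname{div}(\omega^NK\delta)$ and $W^{k,2}$ is an algebra,
$$\|K\delta\cdot\nabla\omega^N\|_{k-1}\le C\|\omega^N\|_k\|\delta\|_{k-1}.$$
Argue as in (12) and use Lemma 2 with $m=k-1$. The drift of $\|\delta\|_{k-1}^2$ is at most $\beta\|\delta\|_{k-1}^2$, where $\beta=C(1+\|\omega^N\|_k+\|\tilde\omega^N\|_k)$ and $C$ depends only on $k$ and the sum in (1). So $e^{-\int_0^t\beta_s\,ds}\|\delta_t\|_{k-1}^2$ is a nonnegative local supermartingale, and its expectation is at most $\|\omega_0-\tilde\omega_0\|_{k-1}^2$. Part (d) and Fatou's lemma give (5). ∎

## 5. There is no Lipschitz estimate in the top norm

This section is not needed for Theorem 1. Theorem 8 in the arXiv text of [LC] asserts that
$$\mathbb E\Big[e^{-C\int_0^t\|\omega_s\|_k\,ds}\,\|\omega_t-\tilde\omega_t\|_k^2\Big]\le\|\omega_0-\tilde\omega_0\|_k^2,\tag{17}$$
with $C$ independent of the two solutions. The obstruction is the non-uniform dependence on data of the deterministic Euler equation, proved by Himonas and Misiołek [HM]. Here is an explicit example with mean-zero velocity, using the familiar device of superposing radial vortices.

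**Proposition 8.** *Let all $\xi_i=0$, and fix $t>0$. There is a family of pairs of smooth solutions, bounded in $H^k$ uniformly over the family and over time, whose $H^k$ distance tends to $0$ at time $0$ and to a positive limit at time $t$. In particular, (17) fails for every $C$ and every equivalent norm on $H^k$.*

*Proof.* Identify $\mathbb T^2$ with $[-\frac12,\frac12)^2$. Let $\psi$ be smooth and radial, supported in $|x|\le\frac13$, and equal to $|x|^2/2$ on the disc $B=\{|x|\le\frac14\}$. Put $g=\Delta\psi$. On $B$, the function $g$ is constant and $Kg=x^\perp=(x_2,-x_1)$.

For $0<\rho<\frac14$, put $g_\rho=\Delta\big(\rho^{k+1}\psi(\cdot/\rho)\big)$. Then $\|g_\rho\|_k=\|g\|_k$, and both $g_\rho$ and $Kg_\rho$ are supported in $|x|\le\rho/3$. For $\mu\ge0$, let $\dot z_s=\mu z_s^\perp$, with a fixed starting point satisfying $|z_0|=\frac18$. Set
$$\omega_s^\mu=\mu g+g_\rho(\cdot-z_s).$$

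This solves the Euler equation. Each radial vortex is stationary under its own velocity. The velocity of the small vortex is supported in $B$, where $\nabla g=0$. By radial symmetry, the only remaining term is
$$\mu x^\perp\cdot\nabla g_\rho(x-z_s)=\mu z_s^\perp\cdot\nabla g_\rho(x-z_s)=-\partial_s\omega_s^\mu(x).$$

Compare $\mu=0$ with $\mu=\sqrt\rho$, and let $\rho\to0$. Both solutions have $H^k$ norm at most $2\|g\|_k$ at all times. Their initial distance is $\sqrt\rho\,\|g\|_k\to0$. At time $t$, the distance between the centres of the two small vortices is asymptotic to $t\sqrt\rho/8$, so their supports are eventually disjoint. The distance between the solutions at time $t$ therefore tends to $\sqrt2\,\|g\|_k>0$. ∎
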